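\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname*{Res}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\vs}{\operatorname{VSASM}}
\newcommand{\sym}{\operatorname{\mathbf{Sym}}}

\begin{document}

\title[Schur positivity of the Fischer--Riegler polynomials]{Vertically symmetric alternating sign matrices and the Schur positivity of the Fischer--Riegler Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In their work on the refined enumeration of vertically symmetric alternating sign matrices, Fischer and Riegler introduced symmetric Laurent polynomials $R_{s,t}(z_1,\ldots,z_{s+t-1})$. They conjectured that, for $s\le t$, these are invariant under inverting any variable and, more strongly, that they are polynomials in $y_i=z_i+z_i^{-1}-2$ with non-negative integer coefficients. The invariance was recently established by Fischer and Reibnegger. We prove the stronger conjecture and show that $R_{s,t}$ is even Schur positive in the $y_i$. Each Schur coefficient is a binomial determinant that counts non-intersecting lattice paths, and we determine exactly which coefficients are non-zero. The range $s\le t$ is shown to be best possible. We also identify $R_{s,t}$ with a symplectic character if $s<t$, prove the conjectured invariance of a related four-parameter family, and extend the Schur positivity for $s=0$ to the weighted enumeration.
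\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries $0$, $1$ and $-1$ is called an \emph{Alternating Sign Matrix} (ASM) if every row and every column reads $1,-1,1,\ldots,-1,1$ once the zeros are deleted. The product formula for the number of ASMs of a given size was predicted by Mills, Robbins and Rumsey \cite{MRR} and first proved by Zeilberger \cite{Zeilberger}. Kuperberg \cite{Kuperberg} later used the six vertex model to count several symmetry classes, among them the \emph{Vertically Symmetric Alternating Sign Matrices} (VSASMs), which are the ASMs that do not change when the order of the columns is reversed.

Fischer and Riegler \cite{FischerRiegler} studied a conjectured formula for the number of VSASMs with prescribed second row, and reduced it to a property of certain symmetrized rational functions. These functions are the subject of this paper. Throughout, $s\ge0$ and $t\ge1$ are integers, and
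$$
m:=t-1,\qquad n:=s+t-1,\qquad y_i:=(z_i-1)(1-z_i^{-1})=z_i+z_i^{-1}-2 .
$$
With $\sym f(z_1,\ldots,z_n):=\sum_{\sigma\in\mathcal S_n}f(z_{\sigma(1)},\ldots,z_{\sigma(n)})$, we set $R_{s,t}:=\sym P_{s,t}$, where
$$
P_{s,t}(z_1,\ldots,z_n):=\prod_{i=1}^{s}z_i^{2s-2i-t+1}(1-z_i^{-1})^{i-1}\prod_{i=s+1}^{n}z_i^{2i-2s-t}(1-z_i^{-1})^s\prod_{1\le i<j\le n}\frac{1-z_i+z_iz_j}{z_j-z_i}.
$$
Being the quotient of an antisymmetric Laurent polynomial by the Vandermonde product, $R_{s,t}$ is a Laurent polynomial. The first part of the following statement is \cite[Conjecture~1.1]{FischerRiegler}, and the second part is the strengthening proposed directly after it.

\begin{conjecture}[Fischer and Riegler]
\label{conj}
Suppose $s\le t$.
\begin{enumerate}
\item For each $i$, the substitution $z_i\mapsto z_i^{-1}$ leaves $R_{s,t}$ unchanged.
\item $R_{s,t}$ is a polynomial in $y_1,\ldots,y_n$ with non-negative integer coefficients.
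\end{enumerate}
\end{conjecture}

The two main theorems of \cite{FischerRiegler} are conditional and concern the invariance under inverting all variables at once: this invariance implies the refined enumeration of VSASMs, and it holds for all $1\le s\le t$ if it holds for $t\in\{s,s+1\}$. The refined enumeration was afterwards obtained by Fischer and Saikia \cite{FischerSaikia} by other means. For $s=0$, a determinantal formula is contained in the work of Fischer and H\"ongesberg \cite{FischerHoengesberg}; see also Yang \cite[Proposition~3.2]{Yang}. Recently, Fischer and Reibnegger \cite{FischerReibnegger} found a determinantal formula for all $s\le t$ and thereby proved part~(1) of Conjecture~\ref{conj}. It follows from their result that $R_{s,t}$ is a polynomial in the $y_i$, but the signs of its coefficients are not visible from the determinant. To the best of our knowledge, part~(2) has remained open.

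We prove part~(2) by computing the expansion of $R_{s,t}$ into Schur polynomials $s_\lambda$. For a partition $\lambda$ with $\lambda_1\le m$ and conjugate partition $\lambda'$, define integers $j_1<j_2<\cdots<j_m$ and $c_m(\lambda)$ by
\begin{equation}
\label{defc}
j_i:=m+i-\lambda'_i,\qquad c_m(\lambda):=\det_{1\le k,i\le m}\left(\binom{j_i+k-1}{3k-1}\right).
\end{equation}
Here $\binom{x}{l}=x(x-1)\cdots(x-l+1)/l!$ also for negative $x$, so that the matrix may have entries of both signs. A \emph{$k$-path} is a lattice path of one of the following two types: a \emph{left} $k$-path starts at $(-k,3k-1)$ and takes unit steps west and south, while a \emph{right} $k$-path starts at $(2k,3k-1)$ and takes unit steps east and south.

\begin{theorem}
\label{main}
If $s\le t$, then
\begin{equation}
\label{expansion}
R_{s,t}(z_1,\ldots,z_n)=\sum_{\lambda\subseteq(m^n)}c_m(\lambda)\,s_\lambda(y_1,\ldots,y_n),
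\end{equation}
where the sum is over all partitions with at most $n$ parts, none of which exceeds $m$. The coefficients have the following properties.
\begin{enumerate}
\item $c_m(\lambda)$ is the number of families of $m$ vertex-disjoint paths that consist of one $k$-path for each $k=1,\ldots,m$ and whose set of endpoints is $\{(j_1,0),\ldots,(j_m,0)\}$.
\item $c_m(\lambda)>0$ if and only if $\#\{i:-k<j_i<2k\}<k$ for all $k=1,\ldots,m$.
\end{enumerate}
In particular, Conjecture~\ref{conj}~(2) is true.
\end{theorem}

The coefficients do not depend on $s$. For example,
\begin{align*}
R_{3,3}&=3+s_{(1)}+s_{(1^4)}+9s_{(1^5)}+3s_{(2,1^4)}+s_{(2^2,1^3)}+s_{(2^5)},\\
R_{0,4}&=26+18s_{(1)}+3s_{(2)}+6s_{(1,1)}+s_{(2,1)}.
\end{align*}
Since $s_{(2,1)}=e_2e_1-e_3$, the second example shows that Schur positivity cannot be improved to positivity in the elementary symmetric polynomials. The range of the parameters cannot be improved either.

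\begin{theorem}
\label{sharp}
Let $s>t$ and let $I$ be a non-empty subset of $\{1,\ldots,n\}$. Then $R_{s,t}$ is not invariant under replacing $z_i$ by $z_i^{-1}$ simultaneously for all $i\in I$. Thus $R_{s,t}$ is a polynomial in $y_1,\ldots,y_n$ if and only if $s\le t$.
\end{theorem}

The plan of the paper is the following. In Section~\ref{sec:det} we write $R_{s,t}$ as a determinant whose columns are built from the function $(1+y)^3/y$. In Section~\ref{sec:schur} we pass from these columns to the linear forms that annihilate them, which yields \eqref{expansion}. It is on this dual side that positivity becomes apparent. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}. In Section~\ref{sec:sp} we identify $R_{s,t}$ with a symplectic character if $s<t$. The final section deals with two deformations of the case $s=0$ from \cite[Section~10]{FischerRiegler}. There we prove the invariance that was conjectured for a four-parameter family, as well as the Schur positivity of the weighted version of $R_{0,t}$.

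\section{A cubic equation and an expression for \texorpdfstring{$R_{s,t}$}{R(s,t)}}
\label{sec:det}

For an indeterminate $z$, let
$$
y=\frac{(z-1)^2}{z},\qquad u=\frac{z^2}{1-z},\qquad v=\frac{1}{z(z-1)},
$$
and let $y_i,u_i,v_i$ be the values at $z=z_i$. The inversion $z\mapsto z^{-1}$ fixes $y$ and interchanges $u$ and $v$. We have
\begin{equation}
\label{uv}
u+v=-y-3,\qquad uv=-y^{-1},\qquad yu^2=z^3.
\end{equation}
Now set
$$
J(Z):=\frac{(1+Z)^3}{Z}=Z^2+3Z+3+Z^{-1}.
$$
By \eqref{uv}, we have $(Z-u)(Z-v)(Z-y)=(1+Z)^3-J(y)Z$, and therefore
\begin{equation}
\label{cubic}
J(u)=J(v)=J(y).
\end{equation}
(A threefold symmetry of this kind also underlies Stroganov's treatment of the six vertex model at a third root of unity \cite{Stroganov}.)

For a Laurent polynomial $f(Z)$, we consider the divided difference
$$
\partial f:=\frac{f(u)-f(v)}{u-v},
$$
which is a Laurent polynomial in $y$ by \eqref{uv}. The coefficients of $f$ are allowed to lie in the field $\mathbb Q(z_1,\ldots,z_n)$, and $\partial$ is linear over this field. From \eqref{cubic} we obtain
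\begin{equation}
\label{rules}
\partial(J^l)=0,\qquad \partial(ZJ^l)=J(y)^l,\qquad \partial(Z^{-1}J^l)=yJ(y)^l,\qquad l\ge0.
\end{equation}
Let $h_k$ denote the complete homogeneous symmetric polynomial of degree $k$, and define
$$
g_k(y):=\partial(Z^{-k})=y\,h_{k-1}(u^{-1},v^{-1}),\qquad k\ge1.
$$
With $g_0=0$, we have $g_1=y$ and $g_{k+1}=y(y+3)g_k+yg_{k-1}$. Hence $g_k$ is a monic polynomial of degree $2k-1$ without constant term.

\begin{lemma}
\label{span}
\leavevmode
\begin{enumerate}
\item Each $g_k$ is a linear combination of the functions $J(y)^l$ and $yJ(y)^l$, $l\ge0$.
\item Let $0\le r\le m$ and $f=\sum_{e=-m}^{2r+1}\gamma_eZ^e$. Then $\partial f-\gamma_{2r+1}J(y)^r$ is a linear combination of $g_1,\ldots,g_m$ and the functions $J(y)^l$, $0\le l<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z^2=J-3Z-3-Z^{-1}$ and $Z^{-2}=(J-3)Z^{-1}-3-Z$, the $\mathbb Q[J]$-module generated by $Z^{-1},1,Z$ is closed under multiplication by $Z$ and $Z^{-1}$. It thus contains $Z^{-k}$, and (1) follows from \eqref{rules}.

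As for (2), the Laurent polynomials $Z^{-m},\ldots,Z^{-1},1,Z,J,ZJ,\ldots,J^r,ZJ^r$ are monic of degrees $-m,\ldots,2r+1$. Because $r\le m$, none of them involves a power of $Z$ below $Z^{-m}$. So $f$ is a linear combination of them in which $ZJ^r$ has coefficient $\gamma_{2r+1}$, and we apply \eqref{rules} again.
\end{proof}

We also need a lemma of Fischer and Schreier-Aigner \cite[Lemma~4.1]{FischerSchreierAigner}. We state it, and recall its short proof, as in \cite[Lemma~3.1]{Yang}.

\begin{lemma}
\label{asym}
For indeterminates $A_1,\ldots,A_n,B_1,\ldots,B_n$, we have
$$
\sum_{\sigma\in\mathcal S_n}\sgn\sigma\prod_{1\le i<j\le n}(A_{\sigma(j)}-B_{\sigma(i)})=\det_{1\le i,j\le n}\big(h_{j-1}(A_i,B_i)\big).
$$
\end{lemma}

\begin{proof}
The entry $h_{j-1}(A_i,B_i)$ is the divided difference of $Z^j$ at $A_i,B_i$. In the last column we may therefore replace $Z^n$ by $\prod_k(Z-B_k)$, whose divided difference is $\prod_{k\ne i}(A_i-B_k)$. Expand along this column. By induction, the $i$-th term is the contribution of the permutations with $\sigma(n)=i$.
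\end{proof}

For Laurent polynomials $f_1,\ldots,f_n$ in $y$, we abbreviate $[f_1,\ldots,f_n]:=\det_{1\le i,j\le n}(f_j(y_i))$. Moreover, we set
$$
\Delta(y):=\prod_{1\le i<j\le n}(y_j-y_i)\qquad\text{and}\qquad D_{s,t}:=\Delta(y)\,(y_1\cdots y_n)^{1-s}\,R_{s,t}.
$$

The next proposition is equivalent, by column operations, to the formula of Fischer and Reibnegger \cite[Theorem~3]{FischerReibnegger}. As in their proof, we read a recursion as a Laplace expansion. Relation \eqref{cubic} takes the place of their binomial identities, and it supplies the columns needed later. The argument also reaches the case $s=t+1$, which is used in Section~\ref{sec:sharp}.

\begin{proposition}
\label{det}
If $s\le t$, then
\begin{equation}
\label{detformula}
D_{s,t}=[J^{s-1},\ldots,J,1,g_1,\ldots,g_m],
\end{equation}
where no powers of $J$ occur if $s=0$.
\end{proposition}

\begin{proof}
The factorizations
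$$
v_j^{-1}-u_i^{-1}=(z_j-z_i^{-1})(z_j+z_i^{-1}-1),\qquad y_j-y_i=(z_j-z_i^{-1})(1-z_iz_j^{-1})
$$
imply
\begin{equation}
\label{kernel}
\frac{1-z_i+z_iz_j}{z_j-z_i}=\frac{z_i}{z_j}\cdot\frac{v_j^{-1}-u_i^{-1}}{y_j-y_i}.
\end{equation}
We use induction with respect to $s$. If $s=0$, then $\prod_{i<j}z_i/z_j=\prod_iz_i^{t-2i}$, so that $P_{0,t}=\prod_{i<j}(v_j^{-1}-u_i^{-1})/\Delta(y)$. Lemma~\ref{asym} gives $D_{0,t}=[g_1,\ldots,g_m]$.

Let $s\ge1$. Sorting the terms of the symmetrizer by the variable in the first position leads to the recursion from \cite[Section~9]{FischerRiegler},
\begin{equation}
\label{rec}
R_{s,t}=\sum_{i=1}^nz_i^{2s-t-1}\prod_{j\ne i}\frac{(1-z_i+z_iz_j)(1-z_j^{-1})}{z_j-z_i}\;R_{s-1,t}(z_1,\ldots,\widehat{z_i},\ldots,z_n),
\end{equation}
which holds for all $s,t\ge1$; the hat marks an omitted variable. By \eqref{kernel} and $(1-z_j^{-1})z_j^{-1}=y_jv_j$, the $j$-th factor of the product equals $z_iy_j(1-v_j/u_i)/(y_j-y_i)$. The total power of $z_i$ is then $z_i^{3s-3}=y_i^{s-1}u_i^{2s-2}$, and \eqref{rec} becomes
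\begin{equation}
\label{recD}
D_{s,t}=\sum_{i=1}^n(-1)^{i-1}u_i^{2s-2}\prod_{j\ne i}\Big(1-\frac{v_j}{u_i}\Big)\;D_{s-1,t}(z_1,\ldots,\widehat{z_i},\ldots,z_n).
\end{equation}
Define
\begin{equation}
\label{defF}
F(Z):=Z^{2s-1}\prod_{j=1}^n\Big(1-\frac{v_j}{Z}\Big).
\end{equation}
As $F(v_i)=0$, we have $(\partial F)(y_i)=u_i^{2s-2}\prod_{j\ne i}(1-v_j/u_i)$. Whenever \eqref{detformula} holds for $D_{s-1,t}$, equation \eqref{recD} is therefore the expansion of
\begin{equation}
\label{laplace}
D_{s,t}=[\partial F,J^{s-2},\ldots,J,1,g_1,\ldots,g_m]
\end{equation}
along the first column. Now $F$ is monic of degree $2s-1$, and its lowest exponent is $s-t\ge-m$. If $s\le t$, then Lemma~\ref{span}~(2) applies with $r=s-1$ and allows us to replace $\partial F$ by $J^{s-1}$.
\end{proof}

We record a further consequence of \eqref{rec}. At $z_n=1$ the summands with $i\ne n$ vanish, and the product in the remaining summand equals $1$. Hence
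\begin{equation}
\label{special}
R_{s,t}(z_1,\ldots,z_{n-1},1)=R_{s-1,t}(z_1,\ldots,z_{n-1})\qquad\text{for all }s,t\ge1.
\end{equation}

\section{The coefficients of the Schur polynomials}
\label{sec:schur}

The Schur coefficients of $R_{s,t}$ are the maximal minors of the matrix formed by the coefficients of $J^{s-1},\ldots,1,g_1,\ldots,g_m$. We compute them from the kernel of this matrix. The following lemma is the classical duality between complementary minors, together with the normalization that we need.

\begin{lemma}
\label{dual}
Let $s,m\ge0$ and $n=s+m$. Let $f_1,\ldots,f_n$ lie in the span of $y^{1-s},y^{2-s},\ldots,y^{2m}$ over a field, and let $L_1,\ldots,L_m$ be linear forms on this span that vanish on $f_1,\ldots,f_n$. Assume that
\begin{enumerate}
\item the lowest term of $f_l$ is $y^{l-s}$ for $1\le l\le s$,
\item $f_{s+k}$ is a monic polynomial of degree $2k-1$ without constant term for $1\le k\le m$,
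\item $L_k(y^{2i})=\delta_{i,k}$ for $1\le i\le k\le m$.
\end{enumerate}
Then, with $j_i=m+i-\lambda_i'$,
$$
\frac{(y_1\cdots y_n)^{s-1}\,[f_1,\ldots,f_n]}{\Delta(y)}=\sum_{\lambda\subseteq(m^n)}\det_{1\le k,i\le m}\Big(L_k\big((-y)^{j_i}\big)\Big)\,s_\lambda(y_1,\ldots,y_n).
$$
\end{lemma}

\begin{proof}
The set $E=\{1-s,\ldots,2m\}$ has $n+m$ elements. Let $A$ be the $n\times(n+m)$ matrix whose $l$-th row lists the coefficients of $f_l$, and let $B=(L_k(y^j))_{1\le k\le m,\,j\in E}$, so that $AB^T=0$. For an $m$-element set $I\subseteq E$, let $a_I$ be the minor of $A$ on the columns $E\setminus I$, and let $b_I$ be the minor of $B$ on the columns $I$.

Consider $I_0=\{2,4,\ldots,2m\}$. By (1) and (2), the matrix underlying $a_{I_0}$ is block triangular with two unitriangular blocks. By (3), the matrix underlying $b_{I_0}$ is unitriangular. Thus $a_{I_0}=b_{I_0}=1$. In particular, $A$ has rank $n$ and the rows of $B$ form a basis of its kernel. If we append $m$ rows to $A$ so as to obtain an invertible matrix, then the last $m$ columns of the inverse form another basis of this kernel. Jacobi's theorem on the minors of the inverse now shows that
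$$
a_I=C\,(-1)^{\sum_{j\in I}j}\,b_I
$$
with a constant $C$ independent of $I$. The choice $I=I_0$ gives $C=1$.

By the Cauchy--Binet formula and the bialternant formula, the left-hand side of the assertion is $\sum_Ia_Is_\lambda$, where $\lambda\subseteq(m^n)$ is determined by $E\setminus I=\{\lambda_l+m+1-l:1\le l\le n\}$. This is equivalent to $I=\{j_1,\ldots,j_m\}$, see \cite[Chapter~I, (1.7)]{Macdonald}.
\end{proof}

\begin{proposition}
\label{schur}
The expansion \eqref{expansion} holds for $s\le t$.
\end{proposition}

\begin{proof}
For $k\ge1$ and a Laurent polynomial $f(y)$, we define
$$
L_k(f):=\res_{y=-1}\frac{f(y)}{y\,J(y)^k}=\res_{y=-1}\frac{y^{k-1}f(y)}{(1+y)^{3k}}.
$$
Expanding $y^{j+k-1}$ around $y=-1$, we find
\begin{equation}
\label{Lk}
L_k\big((-y)^j\big)=\binom{j+k-1}{3k-1},\qquad j\in\mathbb Z.
\end{equation}
We claim that $L_k(y^\varepsilon J^l)=0$ for $\varepsilon\in\{0,1\}$ and $l\ge0$. If $l\ge k$, there is no pole at $y=-1$. If $d=k-l\ge1$, then
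$$
L_k(y^\varepsilon J^l)=L_d(y^\varepsilon)=(-1)^\varepsilon\binom{\varepsilon+d-1}{3d-1}=0,
$$
because $0\le\varepsilon+d-1<3d-1$. By Lemma~\ref{span}~(1), the forms $L_k$ thus vanish on all columns of \eqref{detformula}.

Since $2s-2\le2m$, these columns only involve the powers $y^{1-s},\ldots,y^{2m}$. They satisfy conditions (1) and (2) of Lemma~\ref{dual}, and condition (3) follows from \eqref{Lk}. The lemma, Proposition~\ref{det} and \eqref{Lk} now give \eqref{expansion}.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{main}}{1.2}}
\label{sec:main}

In view of Proposition~\ref{schur}, it remains to study the matrix $M=\big(\binom{j_i+k-1}{3k-1}\big)_{1\le k,i\le m}$. Its entries count paths up to sign. If $j\ge0$, then $\binom{j+k-1}{3k-1}$ is the number of right $k$-paths ending at $(j,0)$; both numbers vanish for $j<2k$. If $j<0$, then
\begin{equation}
\label{negative}
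\binom{j+k-1}{3k-1}=(-1)^{k-1}\binom{2k-1-j}{3k-1},
\end{equation}
and the binomial coefficient on the right is the number of left $k$-paths ending at $(j,0)$; both vanish for $j>-k$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that exactly $r$ of the $j_i$ are negative. The Laplace expansion along the first $r$ columns reads
\begin{equation}
\label{split}
c_m(\lambda)=\sum_{K}(-1)^{\sum_{k\in K}k-\binom{r+1}{2}}\det M_K^-\,\det M_K^+ .
\end{equation}
Here $K$ runs through the $r$-element subsets of $\{1,\ldots,m\}$, the submatrix $M_K^-$ has the rows in $K$ and the first $r$ columns, and $M_K^+$ is the complementary submatrix.

Let $k<k'$. If a right $k$-path and a right $k'$-path are disjoint and end on the horizontal axis, then the $k$-path ends closer to the origin. The same is true for left paths. By the Lindstr\"om--Gessel--Viennot lemma \cite{Lindstroem,GesselViennot}, $\det M_K^+$ is therefore the number $N_K^+$ of families of disjoint right $k$-paths, $k\notin K$, with endpoints $(j_{r+1},0),\ldots,(j_m,0)$.

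Let $N_K^-$ be the number of families of disjoint left $k$-paths, $k\in K$, with endpoints $(j_1,0),\ldots,(j_r,0)$. Such a family matches the elements of $K$ with $j_1,\ldots,j_r$ in reverse order, which contributes the sign $(-1)^{\binom r2}$. Taking the signs in \eqref{negative} into account, we obtain
$$
\det M_K^-=(-1)^{\sum_{k\in K}(k-1)+\binom r2}N_K^-.
$$
Since $\binom{r+1}2+r+\binom r2=r(r+1)$ is even, all signs in \eqref{split} cancel, and
$$
c_m(\lambda)=\sum_KN_K^-N_K^+ .
$$
Left and right paths lie on opposite sides of the vertical axis and never meet. This proves (1).

We turn to (2). A $k'$-path with $k'\ge k$ ends outside the open interval $(-k,2k)$. So at most $k-1$ paths of a family end in this interval, and the condition is necessary.

Conversely, assume the condition, so that at least $m-k+1$ of the $j_i$ lie outside $(-k,2k)$. For $k=m,m-1,\ldots,1$ in turn, we can then choose a number $e_k\in\{j_1,\ldots,j_m\}$ outside $(-k,2k)$ that has not been chosen before. Suppose that $k<k'$, that $e_k$ and $e_{k'}$ have the same sign, and that $|e_k|>|e_{k'}|$. Then both lie outside $(-k',2k')$, and we may exchange them. Hence we can assume that, on each side of the origin, $|e_k|$ increases with $k$. For each $k$, take the $k$-path to $(e_k,0)$ that performs all of its horizontal steps first. These paths are disjoint, and so $c_m(\lambda)>0$.

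Finally, Conjecture~\ref{conj}~(2) follows from \eqref{expansion} and (1), since Schur polynomials have non-negative integer coefficients.
\end{proof}

To illustrate the rule, let $m=2$ and $\lambda=(1^5)$, so that $(j_1,j_2)=(-2,4)$. The $2$-path has to be vertical. If it is a right path, there are $3$ choices for the left $1$-path, and otherwise there are $6$ choices for the right $1$-path. This explains the coefficient $9$ in $R_{3,3}$.

\section{Proof of Theorem \texorpdfstring{\ref{sharp}}{1.3}}
\label{sec:sharp}

In the first case outside the range of Conjecture~\ref{conj}, the failure of the invariance can be computed exactly.

\begin{lemma}
\label{defect}
For $t\ge1$, the function
$$
R_{t+1,t}(z_1,\ldots,z_{2t})+(v_1+\cdots+v_{2t})\,y_1\cdots y_{2t}\,R_{t,t+1}(z_1,\ldots,z_{2t})
$$
is invariant under $z_i\mapsto z_i^{-1}$ for each $i$.
\end{lemma}

\begin{proof}
Let $s=t+1$, so that $n=2t$, and set $\gamma=3t+v_1+\cdots+v_{2t}$. Equation \eqref{laplace} is valid, because \eqref{detformula} holds for $D_{t,t}$. We have
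$$
F=Z^{2t+1}-(v_1+\cdots+v_{2t})Z^{2t}+\cdots,\qquad J^t=Z^{2t}+3tZ^{2t-1}+\cdots+Z^{-t},
$$
and $F$ is a polynomial by \eqref{defF}. Hence $F-ZJ^t+\gamma(J^t-Z^{-t})$ only involves the powers $Z^{-m},\ldots,Z^{2m+1}$. By Lemma~\ref{span}~(2) with $r=m$ and by \eqref{rules}, we may replace $\partial F$ by $J^t+\gamma g_t$ in \eqref{laplace}. Moving $g_t$ past the other $2t-1$ columns and using Proposition~\ref{det}, we get
$$
D_{t+1,t}=[J^t,\ldots,J,1,g_1,\ldots,g_{t-1}]-\gamma\,D_{t,t+1}.
$$
Now multiply by $(y_1\cdots y_{2t})^t/\Delta(y)$. The assertion follows, since the determinant and $R_{t,t+1}$ depend on the $y_i$ only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $R_{s,t}$ is invariant. As it is symmetric, we may assume $1\in I$. Setting $z_i=1$ for all $i>2t$, we see from \eqref{special} that $R_{t+1,t}$ is invariant under inverting the variables indexed by $I'=I\cap\{1,\ldots,2t\}$. This substitution replaces $v_i$ by $u_i$ for $i\in I'$, and so Lemma~\ref{defect} implies
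$$
\sum_{i\in I'}(u_i-v_i)\cdot y_1\cdots y_{2t}\,R_{t,t+1}=0.
$$
The sum is non-zero, as it has a pole at $z_1=0$. Also $R_{t,t+1}\ne0$, because the columns in \eqref{detformula} have distinct degrees. This is a contradiction. The last statement of the theorem follows by combining this with \eqref{expansion}.
\end{proof}

\section{\texorpdfstring{$R_{s,t}$}{R(s,t)} as a symplectic character}
\label{sec:sp}

The symplectic character of a partition $\mu=(\mu_1,\ldots,\mu_N)$ is
$$
\spc_\mu(x_1,\ldots,x_N)=\frac{\det_{1\le i,j\le N}\big(x_i^{\mu_{N+1-j}+j}-x_i^{-\mu_{N+1-j}-j}\big)}{\det_{1\le i,j\le N}\big(x_i^{j}-x_i^{-j}\big)}.
$$
Okada \cite{Okada} and Razumov and Stroganov \cite{RazumovStroganov} found that the character in the next theorem is, up to a simple factor, the six vertex partition function for VSASMs at a third root of unity.

\begin{theorem}
\label{symplectic}
Let $s<t$, and let $x_i+x_i^{-1}=(2-y_i)/(1+y_i)$. Then
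$$
R_{s,t}=3^{-m(m-1)}\prod_{i=1}^n(1+y_i)^{m-1}\;\spc_{(m-1,m-1,\ldots,1,1,0,0)}(x_1,\ldots,x_n,1,\ldots,1),
$$
where the character has $2m$ arguments.
\end{theorem}

\begin{proof}
Since $z_i=1$ corresponds to $x_i=1$, we may assume by \eqref{special} that $s=m$, so that $n=2m$. The functions $J^l$ and $yJ^l$ are monic of degrees $2l$ and $2l+1$. Hence Proposition~\ref{det} and Lemma~\ref{span}~(1) give
$$
D_{m,m+1}=[J^{m-1},\ldots,J,1,y,yJ,\ldots,yJ^{m-1}].
$$
Put
$$
\theta=x+1+x^{-1}=\frac{3}{1+y},\qquad \kappa=x^3-2+x^{-3}=\theta^2(\theta-3)=-\frac{27}{J(y)}.
$$
After we take $(1+y)J^{m-1}$ out of each row, the columns are $J^{-l}\theta/3$ and $J^{-l}(1-\theta/3)$ for $0\le l<m$. Therefore
$$
D_{m,m+1}=\pm\,3^{-m-3m(m-1)}\,H\prod_{i=1}^{2m}(1+y_i)J(y_i)^{m-1},
$$
where $H$ is the determinant with columns $1,\theta,\kappa,\theta\kappa,\ldots,\kappa^{m-1},\theta\kappa^{m-1}$.

The Laurent polynomials $(x-x^{-1})\kappa^l$ and $(x-x^{-1})\theta\kappa^l=(x^2+x-x^{-1}-x^{-2})\kappa^l$ are monic of degrees $3l+1$ and $3l+2$. They change sign under $x\mapsto x^{-1}$, and none of their exponents is divisible by $3$. So unitriangular column operations turn the columns of $H$ into $(x^e-x^{-e})/(x-x^{-1})$ with $e=1,2,4,5,\ldots,3m-2,3m-1$. It follows that $H$ is the character in the statement multiplied by
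$$
\prod_{1\le i<j\le 2m}(\theta_j-\theta_i)=\pm\,3^{m(2m-1)}\Delta(y)\prod_{i=1}^{2m}(1+y_i)^{1-2m}.
$$
Collecting the factors proves the formula up to sign. At $z_1=\cdots=z_{2m}=1$ the character is positive and $R_{m,m+1}=c_m(\emptyset)\ge0$, which determines the sign.
\end{proof}

By \cite[Section~10]{FischerRiegler}, the constant term $c_m(\emptyset)=R_{0,m+1}(1,\ldots,1)$ is the number of VSASMs of size $2m+1$. Theorem~\ref{symplectic} thus recovers Okada's expression for this number without the six vertex model, along the route suggested at the end of \cite{FischerRiegler}.

\section{Two deformations of the case \texorpdfstring{$s=0$}{s = 0}}
\label{sec:zero}

In this section, $n$ is any positive integer. The function $R_{0,n+1}$ is the case $X=1$ of
$$
V_n(X;z_1,\ldots,z_n):=\sym\prod_{1\le i<j\le n}\frac{z_i^{-1}+z_j+X-2}{1-z_iz_j^{-1}} .
$$
Fischer and Riegler asked for other factors whose symmetrized product is invariant under each inversion, and they proposed a four-parameter family on the basis of computer experiments \cite[Section~10]{FischerRiegler}. We confirm their prediction.

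\begin{theorem}
\label{four}
Let $a,b,c,d\in\mathbb C$ and
$$
T(z_i,z_j)=\frac{[a(z_i^{-1}+z_j)+c]\,[b(z_i+z_j^{-1})+c]}{1-z_iz_j^{-1}}+ab\,z_i^{-1}z_j+d.
$$
Then $\sym\prod_{1\le i<j\le n}T(z_i,z_j)$ is a Laurent polynomial that is invariant under $z_i\mapsto z_i^{-1}$ for each $i$. If $b\ne0$, it is equal to
\begin{equation}
\label{fourdet}
\frac{1}{\Delta(y)}\det_{1\le i,j\le n}\Big(\varphi(z_i)^{n-j}\,h_{j-1}\big(\psi(z_i),\psi(z_i^{-1})\big)\Big),
\end{equation}
where $\varphi(z)=b(z+z^{-1})+c$ and $\psi(z)=az^2+cz-d/b$.
\end{theorem}

\begin{proof}
Let $b\ne0$. We claim that
$$
(y_j-y_i)\,T(z_i,z_j)=\varphi(z_i)\psi(z_j)-\psi(z_i^{-1})\varphi(z_j).
$$
Indeed, with $\alpha=z_i^{-1}+z_j$ and $\beta=z_i^{-1}z_j$, both sides are equal to
$$
(z_j-z_i^{-1})\left(\frac{ab\alpha^2+bc\alpha-d}{\beta}+ac\alpha+ab\beta+c^2-ab+d\right).
$$
Lemma~\ref{asym} with $A_i=\psi(z_i)/\varphi(z_i)$ and $B_i=\psi(z_i^{-1})/\varphi(z_i)$ now gives \eqref{fourdet}. Neither $\Delta(y)$ nor any entry of the determinant changes under $z_i\mapsto z_i^{-1}$.

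For arbitrary parameters, the symmetrized product is an antisymmetric Laurent polynomial divided by $\prod_{i<j}(z_j-z_i)$. It is thus a Laurent polynomial whose coefficients are polynomials in $a,b,c,d$, and so the invariance extends to $b=0$.
\end{proof}

We return to $V_n$. In the notation of \cite{FischerRiegler}, it equals $(z_1\cdots z_n)^{1-n}\vs(X;z_1,\ldots,z_n)$, and at $z_1=\cdots=z_n=1$ the exponent of $X$ records the number of $-1$s to the left of the middle column of a VSASM. Fischer and H\"ongesberg \cite{FischerHoengesberg} expanded $V_n\prod_i(y_i+X)$ into symplectic characters in the $z_i$. Their coefficients are non-negative multiples of powers of $X-2$, so that signs occur at $X=1$. In the variables $y_i$, no signs occur.

\begin{theorem}
\label{weighted}
$V_n(X;z_1,\ldots,z_n)$ is a linear combination of the Schur polynomials $s_\lambda(y_1,\ldots,y_n)$ whose coefficients are polynomials in $X$ with non-negative integer coefficients.
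\end{theorem}

\begin{proof}
Let $p(z)=(z-1)(z+X-1)$. The factor indexed by $i<j$ in the definition of $V_n$ equals $(p(z_j)-p(z_i^{-1}))/(y_j-y_i)$. As in \cite{FischerHoengesberg,Yang}, Lemma~\ref{asym} therefore gives
$$
V_n=\frac{[f_1,\ldots,f_n]}{y_1\cdots y_n\,\Delta(y)},\qquad f_l(y):=y\,h_{l-1}\big(p(z),p(z^{-1})\big).
$$
Each $f_l$ is a polynomial in $y$ without constant term, and letting $z\to\infty$ shows that it is monic of degree $2l-1$.

We apply Lemma~\ref{dual} with $s=0$ and $m=n$. Regard $z=y+2+O(y^{-1})$ as a series in $y^{-1}$, and let $L_k(f)$ now denote the constant term of $f(y)p(z)^{-k}$ with respect to $y$. We have
$$
p(z)-p(z^{-1})=(z-z^{-1})(y+X),\qquad \frac{dy}{dz}=\frac{z-z^{-1}}{z},\qquad z(y+X)=p(z)+X.
$$
Changing the variable from $y$ to $z$ in the residue at infinity, we find that $L_k(f_l)$ is the coefficient of $z^{-1}$ in the expansion of
$$
\frac{f_l(y)}{y\,p(z)^k}\cdot\frac{dy}{dz}=\frac{p(z)^{l-k}}{p(z)+X}-\frac{p(z^{-1})^l}{(p(z)+X)\,p(z)^k}
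$$
at $z=\infty$. The first term is a polynomial in $p(z)$ plus $O(z^{-2})$, and the second is $O(z^{-2})$. Hence $L_k(f_l)=0$.

Next put $w=-y^{-1}$ and $\xi=(1-z)^{-1}$. Then $\xi=w+\xi^2$, so that $\xi=w+w^2+2w^3+\cdots$, and $p(z)^{-1}=\xi^2/(1-X\xi)$. Thus $L_k((-y)^j)$ is the coefficient of $w^j$ in $\xi^{2k}(1-X\xi)^{-k}$. By Lagrange inversion,
\begin{equation}
\label{product}
L_k\big((-y)^j\big)=\sum_{l=2k}^{j}\binom{l-k-1}{k-1}X^{l-2k}\cdot\frac lj\binom{2j-l-1}{j-1},\qquad j\ge1.
\end{equation}
In particular, condition (3) of Lemma~\ref{dual} holds, and the Schur coefficients of $V_n$ are the maximal minors of the $n\times2n$ matrix with entries \eqref{product}.

This matrix is a product $GH$ of two path matrices. The entry $G_{k,l}$ is the generating function of paths from $(2k,k-1)$ to $(l,0)$ with unit steps east and south, where an east step has weight $X$. The entry $H_{l,j}$ is the ballot number that counts paths from $(-2j,0)$ to $(-l-1,l-1)$ with steps $(1,\pm1)$ that do not go below the horizontal axis. In both models, disjoint paths join starting points and endpoints in the order of their indices. By the Lindstr\"om--Gessel--Viennot lemma, all minors of $G$ and $H$ are polynomials in $X$ with non-negative integer coefficients. By the Cauchy--Binet formula, so are the minors of $GH$.
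\end{proof}

\begin{thebibliography}{MRR83}

\bibitem[FH22]{FischerHoengesberg}
I.~Fischer and H.~H\"ongesberg.
Alternating sign matrices with reflective symmetry and plane partitions: $n+3$ pairs of equivalent statistics and a Cauchy-type identity.
arXiv:2207.04469.

\bibitem[FR15]{FischerRiegler}
I.~Fischer and L.~Riegler.
Vertically symmetric alternating sign matrices and a multivariate Laurent polynomial identity.
\emph{Electron. J. Combin.}, 22(1):Paper 1.5, 2015. Numbering as in arXiv:1403.0535.

\bibitem[FR26]{FischerReibnegger}
I.~Fischer and M.~Reibnegger.
A new antisymmetrizer-to-determinant formula and a conjecture of Colomo and Pronko.
arXiv:2608.24548, 2026.

\bibitem[FS21]{FischerSaikia}
I.~Fischer and M.~P. Saikia.
Refined enumeration of symmetry classes of alternating sign matrices.
\emph{J. Combin. Theory Ser. A}, 178:105350, 2021.

\bibitem[FSA24]{FischerSchreierAigner}
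I.~Fischer and F.~Schreier-Aigner.
Alternating sign matrices and totally symmetric plane partitions.
\emph{Algebr. Comb.}, 7(5):1319--1345, 2024.

\bibitem[GV85]{GesselViennot}
I.~Gessel and G.~Viennot.
Binomial determinants, paths, and hook length formulae.
\emph{Adv. Math.}, 58:300--321, 1985.

\bibitem[Kup02]{Kuperberg}
G.~Kuperberg.
Symmetry classes of alternating-sign matrices under one roof.
\emph{Ann. of Math. (2)}, 156:835--866, 2002.

\bibitem[Lin73]{Lindstroem}
B.~Lindstr\"om.
On the vector representations of induced matroids.
\emph{Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[MRR83]{MRR}
W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr.
Alternating sign matrices and descending plane partitions.
\emph{J. Combin. Theory Ser. A}, 34:340--359, 1983.

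\bibitem[Oka06]{Okada}
S.~Okada.
Enumeration of symmetry classes of alternating sign matrices and characters of classical groups.
\emph{J. Algebraic Combin.}, 23:43--69, 2006.

\bibitem[RS04]{RazumovStroganov}
A.~V. Razumov and Yu.~G. Stroganov.
Refined enumerations of some symmetry classes of alternating-sign matrices.
\emph{Theoret. Math. Phys.}, 141:1609--1630, 2004.

\bibitem[Str06]{Stroganov}
Yu.~G. Stroganov.
Izergin--Korepin determinant at a third root of unity.
\emph{Theoret. Math. Phys.}, 146:53--62, 2006.

\bibitem[Yan26]{Yang}
L.~Yang.
Proof of a refined decomposition conjecture for alternating sign matrices.
arXiv:2612.33471, 2026.

\bibitem[Zei96]{Zeilberger}
D.~Zeilberger.
Proof of the alternating sign matrix conjecture.
\emph{Electron. J. Combin.}, 3(2):Research Paper 13, 1996.

\end{thebibliography}

\end{document}
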